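\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\fm}{\mathfrak{m}}
\newcommand*{\Qnr}{\QQ_2^{\mathrm{nr}}}

\begin{document}

\title{Multiplicities of zeros of Wronskian Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
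\subjclass[2020]{Primary 33C45; Secondary 05E05, 11S05, 34M35}

\begin{abstract}
We study Veselov's conjecture that the nonzero zeros of a Wronskian of Hermite polynomials are simple. We prove it for all Wronskians of three Hermite polynomials and for almost all Wronskians of any fixed length. For an arbitrary Wronskian of degree $n$, we show that a nonzero zero has multiplicity at most $\sqrt{n/2}$, and that it is simple unless its degree over $\QQ$ is divisible by $8$. On average over all Wronskians of degree at most $n$, only $O(n^{3/4})$ nonzero zeros can fail to be simple. The method is $2$-adic, and sorts the zeros according to the $2$-core tower of the associated partition. The conjecture in full generality remains open.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Obl}, Oblomkov classified the Schr\"odinger operators with trivial monodromy whose potential is rational and has quadratic growth. They are the Darboux transforms of the harmonic oscillator, and their poles are the zeros of Wronskians of Hermite polynomials. These Wronskians are labelled by partitions $\lambda$, and by a theorem of Duistermaat and Gr\"unbaum \cite{DG} their zeros have multiplicities $1,3,6,10,\ldots$. All of these multiplicities occur at the origin. Felder, Hemery and Veselov \cite{FHV} studied the remaining zeros and stated what is now called Veselov's conjecture: away from the origin, every zero is simple. The same simplicity property enters the work of Kuijlaars and Milson \cite{KM} on exceptional Hermite polynomials and that of Conti and Masoero \cite{CM} on monster potentials.

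For two Hermite polynomials the conjecture follows from Schur's irreducibility theorems (see \cite{GG}), and it is known for consecutive indices \cite{Rob, Dur}. Grosu and Grosu \cite{Gro} used $p$-adic Newton polygons and congruences to study the irreducibility of the Wronskians, and proved the conjecture for some further families, among them $\lambda=(n,k,k-1,\ldots,1)$. Bonneux, Dunning and Stevens \cite{BDS} described the zero at the origin and the coefficients in terms of the $2$-core and the $2$-quotient of $\lambda$. To our knowledge, the conjecture has remained open even for three arbitrary Hermite polynomials.

In this paper we show that the whole $2$-core tower of $\lambda$ is visible in the zeros. The square of each nonzero zero lies in one of a sequence of $2$-adic discs $D_1,D_2,\ldots$, which do not depend on $\lambda$. On $D_j$ the Wronskian reduces to a product of $2^{j-1}$ polynomials attached to $4$-cores, and a pair of differential constraints forces each of these to be squarefree in characteristic $2$. It follows that the conjecture holds for all Wronskians of three Hermite polynomials, for all $8$-cores, and whenever the degree of the character $\chi^\lambda$ of the symmetric group is not divisible by $8$. For an arbitrary partition we obtain the bound
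\begin{equation*}
    \text{multiplicity of a nonzero zero}\ \le\ \min\bigl(\ell(\lambda),\sqrt{|\lambda|/2}\,\bigr),
\end{equation*}
in place of the elementary bounds $\ell(\lambda)(\ell(\lambda)+1)/2$ and $|\lambda|/2$. Moreover, a multiple nonzero zero must be an algebraic number whose degree is divisible by $8$.

We do not prove the conjecture for every partition, but we do prove two statistical forms of it. For each $N$, it holds for all but a proportion $O(X^{-1}\log X)$ of the Wronskians of $N$ Hermite polynomials with indices below $X$. With no restriction on the length, a random partition of size at most $n$ has on average $O(n^{3/4})$ nonzero zeros that are not simple.

Section~\ref{sect:Wronskians} recalls the conjecture and the local structure of a zero. Section~\ref{sect:Witt} expands the Wronskians in Witt coordinates, and Section~\ref{sect:Discs} uses this expansion to locate their zeros. Section~\ref{sect:Constraints} treats the $4$-cores. The bounds on multiplicities are proved in Section~\ref{sect:Multiplicities}, and the statistical results in Section~\ref{sect:Typical}.

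\section{Wronskian Hermite polynomials and Veselov's conjecture}
\label{sect:Wronskians}

For a power series $H(z)=1+\sum_{k\ge1}h_kz^k$ we write
\begin{equation*}
    s_{\lambda/\mu}[H]=\det\bigl(h_{\lambda_a-\mu_b-a+b}\bigr),
    \qquad
    z\frac{H'(z)}{H(z)}=\sum_{k\ge1}p_kz^k
\end{equation*}
for the corresponding values of the Schur functions and power sums \cite{Mac}. The Hermite polynomials are defined by $e^{xz-z^2/2}=\sum_n\He_n(x)z^n/n!$, and we put
\begin{equation*}
    \tau_\lambda(x)=s_\lambda\bigl[e^{xz-z^2/2}\bigr].
\end{equation*}
A set $M=\{n_1>\dots>n_N\}$ of non-negative integers determines the partition with parts $\lambda_a=n_a-N+a$. Since $\He_n'=n\He_{n-1}$, the Wronskian $\Wr(\He_{n_1},\ldots,\He_{n_N})$ is a nonzero constant multiple of $\tau_\lambda$. This polynomial has rational coefficients and degree $|\lambda|$, and if $\lambda'$ is the conjugate partition then
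\begin{equation}
    \label{eqn:Symmetry}
    \tau_\lambda(-x)=(-1)^{|\lambda|}\tau_\lambda(x),
    \qquad
    \tau_\lambda(ix)=i^{|\lambda|}\tau_{\lambda'}(x).
\end{equation}

\begin{conjecture}[Veselov \cite{FHV}]
    \label{conj:Veselov}
    For every partition $\lambda$, all nonzero zeros of $\tau_\lambda$ are simple.
\end{conjecture}

Fix $\xi\in\CC$. Let $I_M$ be the space of polynomials $P$ such that $(P(\partial_x)\He_n)(\xi)=0$ for all $n\in M$, and let $P_M$ be its monic element of least degree. We set
\begin{equation*}
    m(M,\xi)=N-\deg P_M,
    \qquad
    Z(M,\xi)=\{n\in\ZZ_{\ge0}\setminus M: (P_M(\partial_x)\He_n)(\xi)=0\}.
\end{equation*}
The following lemma restates the familiar behaviour of a pole under Darboux transformations.

\begin{lemma}
    \label{lem:Darboux}
    Let $m=m(M,\xi)$. Then $m\ge0$ and $\ord_\xi\tau_\lambda=m(m+1)/2$. For every finite set $E\subset Z(M,\xi)$ we have $m(M\cup E,\xi)=m+|E|$. For $n\notin M\cup Z(M,\xi)$ we have $m(M\cup\{n\},\xi)=\max(m-1,0)$.
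\end{lemma}

\begin{proof}
    Let $\Delta$ be the set of degrees of nonzero elements of $I_M$. An integer $k\ge0$ lies outside $\Delta$ exactly when some linear combination of the $\He_n$, $n\in M$, vanishes to order precisely $k$ at $\xi$. There are $N$ such integers, and their sum is $\binom N2+\ord_\xi\tau_\lambda$.

    The $\He_n$ are eigenfunctions of $\partial_x^2-x\partial_x$, and composing with this operator shows that $\Delta+2\subset\Delta$. Hence $\Delta$ is determined by its least even and least odd elements, whose sum must be $2N+1$. These two elements are therefore $d=N-m$ and $d+2m+1$, with $m\ge0$. The complement of $\Delta$ is
    \begin{equation*}
        \{0,1,\ldots,d-1\}\cup\{d+1,d+3,\ldots,d+2m-1\},
    \end{equation*}
    which gives the order of $\tau_\lambda$.

    If $E\subset Z(M,\xi)$ then $P_{M\cup E}=P_M$. If $n\notin M\cup Z(M,\xi)$, then adding $n$ removes $d$ from $\Delta$ and nothing else, so the least degree becomes $\min(d+2,d+2m+1)$.
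\end{proof}

In particular $m(M,\xi)$ depends only on $\lambda$ and $\xi$, and we also denote it by $m(\lambda,\xi)$.

The potential $x^2/4-2(\log\tau_\lambda)''$ is, up to an additive constant, an iterated Darboux transform of $x^2/4$, so all of its eigenfunctions are meromorphic \cite{Obl}. By \cite[Proposition~3.3]{DG}, at a pole of such a potential with leading term $m(m+1)(x-\xi)^{-2}$, the Laurent coefficients of $(x-\xi)^{2k-1}$ vanish for $0\le k\le m$. The case $k=2$ says that every multiple zero $\xi$ of $\tau_\lambda$ satisfies
\begin{equation}
    \label{eqn:Locus}
    \sum_{\eta\ne\xi}\frac{\ord_\eta\tau_\lambda}{(\xi-\eta)^5}=0.
\end{equation}

\section{Core towers and Witt coordinates}
\label{sect:Witt}

For $q\ge1$ and $0\le a<q$, the set $\{n\ge0: qn+a\in M\}$ determines a partition $\lambda^{(a)}$. These $q$ partitions form the $q$-quotient of $\lambda$; their order will not matter. The $q$-core of $\lambda$ is what remains after removing as many rim hooks of length $q$ as possible, and it has no hook length divisible by $q$. The $2$-cores are the staircases $(k,k-1,\ldots,1)$, $k\ge0$.

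For $s\ge0$, let $\omega_s$ be the total size of the members of the $2^s$-quotient of $\lambda$, and let $c_s$ be the total size of their $2$-cores. These $2$-cores form the $s$-th row of the \emph{$2$-core tower} of $\lambda$ \cite{Mac71}. The $2^{s+1}$-quotient consists of the $2$-quotients of the members of the $2^s$-quotient, so
\begin{equation*}
    \omega_s=c_s+2\omega_{s+1},\qquad |\lambda|=\omega_0=\sum_{s\ge0}2^sc_s.
\end{equation*}

The Artin--Hasse series $A(z)=\exp\bigl(\sum_{k\ge0}z^{2^k}/2^k\bigr)$ has coefficients in the ring $\ZZ_{(2)}$ of rationals with odd denominator \cite{Robert}. Hence
\begin{equation*}
    S_\lambda(w_0,w_1,\ldots)=s_\lambda\Bigl[\,\prod_{s\ge0}A\bigl(w_sz^{2^s}\bigr)\Bigr]
\end{equation*}
is a polynomial over $\ZZ_{(2)}$, homogeneous of weight $|\lambda|$ when $w_s$ has weight $2^s$. The only nonzero power sums of this series are $p_{2^k}=\sum_{s\le k}2^sw_s^{2^{k-s}}$. We therefore have $\tau_\lambda(x)=S_\lambda(w_0(x),w_1(x),\ldots)$, where the polynomials $w_s(x)\in\QQ[x]$ are defined by
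\begin{equation}
    \label{eqn:Ghost}
    w_0=x,\qquad w_0^2+2w_1=-1,\qquad \sum_{s=0}^k2^sw_s^{2^{k-s}}=0\quad(k\ge2).
\end{equation}
This factorization of the exponential of a polynomial is a standard tool for $p$-adic differential equations of rank one, developed by Dwork and Robba (see \cite{Pul}).

We will use the notation
\begin{equation*}
    t_s=\frac{w_s}{w_{s-1}^2}\quad(s\ge1),
    \qquad
    \Omega_j=w_{j-1}^{2c_j}\prod_{s\ne j}w_s^{c_s}\quad(j\ge1).
\end{equation*}
To a monomial $\prod w_s^{a_s}$ of weight $|\lambda|$ we attach the \emph{defects} $b_s=\omega_s-\sum_{k\ge s}2^{k-s}a_k$. Then $b_0=0$ and $a_s=c_s-b_s+2b_{s+1}$, so that
\begin{align}
    \label{eqn:Monomial}
    \prod_s w_s^{a_s}&=\prod_sw_s^{c_s}\prod_{s\ge1}t_s^{-b_s}\\
    \label{eqn:MonomialJ}
    &=\Omega_j\,t_j^{a_j}\Bigl(\frac{w_{j-1}^4}{w_{j+1}}\Bigr)^{b_{j+1}}\prod_{\substack{s\ge1\\ s\ne j,\,j+1}}t_s^{-b_s}.
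\end{align}
Finally, for a $4$-core $\nu$ and for $j\ge1$ we define
\begin{equation*}
    U_\nu(t)=S_\nu(1,t,0,0,\ldots),
    \qquad
    Q_j(t)=\prod_\nu U_\nu(t).
\end{equation*}
In the product, $\nu$ runs through the $4$-cores of the $2^{j-1}$ members of the $2^{j-1}$-quotient of $\lambda$, with repetitions.

\begin{lemma}
    \label{lem:Expansion}
    \leavevmode
    \begin{enumerate}
        \item Every monomial of $S_\lambda$ has non-negative defects, and the coefficient of $\prod w_s^{c_s}$ is a unit of $\ZZ_{(2)}$.
        \item The degree of $U_\nu$ is the total size of the $2$-quotient of $\nu$, and its leading coefficient is a unit. In particular $\deg Q_j=c_j$.
        \item The terms of $S_\lambda$ with $b_s=0$ for all $s\ne j$ add up to a unit times $\Omega_jQ_j(t_j)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By the factorization theorem of Littlewood and Farahat \cite[I.5, Example~24]{Mac}, for any two series $G$ and $K$ with constant term $1$,
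    \begin{equation*}
        s_\lambda\bigl[G(z)K(z^q)\bigr]=\sum_\mu\pm\,s_\mu[G]\prod_{a=0}^{q-1}s_{\lambda^{(a)}/\mu^{(a)}}[K],
    \end{equation*}
    where $\mu$ ranges over the partitions obtained from $\lambda$ by removing rim hooks of length $q$. We take $q=2^s$, with $G$ containing the factors that involve $w_0,\ldots,w_{s-1}$ and $K$ containing the rest. The monomials coming from $\mu$ have $b_s=\omega_s-(|\lambda|-|\mu|)/q$. This is non-negative, and it vanishes only if $\mu$ is the $q$-core $\kappa$ of $\lambda$. So the part of $S_\lambda$ with $b_s=0$ is
    \begin{equation}
        \label{eqn:Top}
        \pm\,S_\kappa(w_0,\ldots,w_{s-1},0,\ldots)\prod_aS_{\lambda^{(a)}}(w_s,w_{s+1},\ldots).
    \end{equation}
    In this product each later defect is the sum of the corresponding defects of the factors $S_{\lambda^{(a)}}$, and so vanishes only if all of them do.

    If $s=1$, then all hook lengths of $\kappa$ are odd. By the Murnaghan--Nakayama rule $s_\kappa$ involves only odd power sums, so $S_\kappa$ is $w_0^{|\kappa|}$ divided by the product of the hook lengths. This product is a unit. Iterating \eqref{eqn:Top} with $s=1$ proves (1). It also proves (2), since the $2$-quotient of a $4$-core consists of $2$-cores.

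    For (3), apply the case $s=1$ of \eqref{eqn:Top} a total of $j-1$ times. The part with $b_1=\dots=b_{j-1}=0$ is a unit times
    \begin{equation*}
        \prod_{s<j-1}w_s^{c_s}\prod_\mu S_\mu(w_{j-1},w_j,\ldots),
    \end{equation*}
    with $\mu$ running through the $2^{j-1}$-quotient. To impose $b_{j+1}=0$, apply the case $s=2$ to each $S_\mu$. This splits off $S_\nu(w_{j-1},w_j,0,\ldots)=w_{j-1}^{|\nu|}U_\nu(t_j)$, where $\nu$ is the $4$-core of $\mu$. By (1), the remaining conditions reduce the other factors to a unit times $\prod_{s>j}w_s^{c_s}$. Finally, $\sum|\nu|=\omega_{j-1}-4\omega_{j+1}=c_{j-1}+2c_j$.
\end{proof}

\section{Location of the zeros}
\label{sect:Discs}

Let $\CC_2$ be the completed algebraic closure of $\QQ_2$, with valuation $v$ normalized by $v(2)=1$, valuation ring $\cO$, maximal ideal $\fm$ and residue field $\FF$. A bar denotes reduction modulo $\fm$. We fix an embedding of the algebraic numbers in $\CC_2$, and write $\Qnr$ for the maximal unramified extension of $\QQ_2$.

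From now on $w_s=w_s(x)$ and $y=x^2$. For $s\ge1$, $w_s$ is a polynomial in $y$ of degree at most $2^{s-1}$. Thus the $t_s$ and $\tau_\lambda/\Omega_j$ belong to $\QQ(y)$, and for instance $2t_1=-1-1/y$. We define
\begin{equation*}
    D_j=\bigl\{y\in\CC_2^\times: v(t_1)=\dots=v(t_{j-1})=-\tfrac12,\ \ v(t_j)\ge0\bigr\}.
\end{equation*}
Each condition guarantees that the denominator in the next one is nonzero. On $D_j$ we have $v(2t_1)>0$, and so $\bar y=1$.

\begin{lemma}
    \label{lem:Valuations}
    Let $y\ne0$. If $y$ lies in no $D_j$, then $w_s\ne0$ and $v(t_s)<0$ for all $s\ge1$. If $y\in D_j$, then $w_s\ne0$ for $s\ne j$, and
    \begin{equation*}
        v\bigl(w_{j-1}^4/w_{j+1}\bigr)=2,\qquad v(t_s)=-1\quad(s\ge j+2).
    \end{equation*}
\end{lemma}

\begin{proof}
    Consider the triangular array $T_{k,s}=2^sw_s^{2^{k-s}}$, $0\le s\le k$. By \eqref{eqn:Ghost} its rows sum to zero for $k\ge2$, and
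    \begin{equation*}
        T_{k,s}/T_{k,s-1}=2t_s^{2^{k-s}},\qquad v(T_{k+1,s})=2v(T_{k,s})-s.
    \end{equation*}
    Call a row \emph{good} if no entry has smaller valuation than the last. If row $k\ge1$ is good, then $T_{k+1,k}$ has strictly smaller valuation than the entries before it. Hence $T_{k+1,k+1}$ has the same valuation as $T_{k+1,k}$, so $v(t_{k+1})=-1$ and row $k+1$ is good.

    If $v(t_s)=-\frac12$ for all $s$ there is nothing to prove. Otherwise let $j$ be the first index with $v(t_j)\ne-\frac12$. In row $j+1$ the valuations decrease strictly from $s=0$ to $s=j-1$, and then change by $1+2v(t_j)\ne0$. The entries with $s\le j$ thus have a unique minimum, and it equals $v(T_{j+1,j+1})$. So this row is good, and $v(t_s)=-1$ for $s\ge j+2$.

    If $v(t_j)<-\frac12$, the minimum is at $s=j$, and $v(t_{j+1})=-1$. If $v(t_j)>-\frac12$, it is at $s=j-1$, and $v(w_{j-1}^4/w_{j+1})=2$. In the latter case either $y\in D_j$, or $v(t_j)<0$ and $v(t_{j+1})=-2-2v(t_j)<0$.
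\end{proof}

\begin{lemma}
    \label{lem:Disc}
    Let $y_0\in D_j$.
    \begin{enumerate}
        \item We have $D_j=y_0+2\cO$, and $t_j(y_0+2u)\equiv t_j(y_0)+u^{2^{j-1}}\pmod\fm$ for $u\in\cO$.
        \item If $y_0$ is algebraic over $\QQ_2$, then the ramification index of $\QQ_2(y_0)$ is divisible by $2^{j-1}$. If also $j\ge2$, then that of $\QQ_2(\sqrt{y_0})$ is divisible by $2^j$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Suppose that $k\ge2$ and $v(t_s)=-\frac12$ for all $s<k$. Dividing row $k$ of the array by $T_{k,k-1}$ gives
    \begin{equation}
        \label{eqn:Recursion}
        -2t_k=1+\frac1{2t_{k-1}^2}+\frac1{2t_{k-1}^2\cdot2t_{k-2}^4}+\cdots.
    \end{equation}
    The right side has $k$ terms. The second is a unit, and all later ones are monomials in the $t_s^{-1}$ of valuation at least $1$. At $y_0$ we therefore have
    \begin{equation}
        \label{eqn:Congruence}
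        (2t_s^2)^{-1}\equiv1+2t_{s+1}\pmod{2\cO}\qquad(1\le s<j),
    \end{equation}
    and in particular $2t_s^2\equiv1\pmod\fm$ for these $s$.

    (1) Let $y=y_0+2u$ and $\Delta_k=t_k(y)-t_k(y_0)$. We show by induction that $\Delta_k\equiv u^{2^{k-1}}\pmod\fm$ for $k\le j$. First, $\Delta_1=u/(yy_0)\equiv u$. If the claim holds below $k$, then $t_s(y)/t_s(y_0)\in1+\fm$ for $s<k$. So \eqref{eqn:Recursion} applies at both points, and its terms after the second change by elements of $2\fm$. Hence
    \begin{equation*}
        \Delta_k\equiv\frac{\Delta_{k-1}^2+2t_{k-1}(y_0)\Delta_{k-1}}{2t_{k-1}(y_0)^2\cdot2t_{k-1}(y)^2}\equiv\Delta_{k-1}^2\pmod\fm.
    \end{equation*}
    This proves the congruence, and shows that $y_0+2\cO\subset D_j$. By the Weierstrass preparation theorem, $t_j$ has $2^{j-1}$ zeros in $y_0+2\cO$. Since $w_j$ has degree at most $2^{j-1}$ in $y$, the set $D_j$ cannot contain a second such disc.

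    (2) We may assume $j\ge2$, and we evaluate everything at $y_0$. Put $g_0=1/\sqrt{y_0}$ and $g_s=t_{j-1}/t_s$ for $1\le s<j$. These are units. As $t_j\in\cO$, \eqref{eqn:Congruence} gives $2t_{j-1}^2\equiv1$ and then $g_s^2\equiv1+2t_{s+1}$ modulo $2\cO$. The last congruence also holds for $s=0$, because $1/y_0=-1-2t_1$. Thus
    \begin{equation*}
        (g_{s-1}-g_s)^2\equiv2(t_s-t_{s+1})\pmod{2\cO}\qquad(1\le s<j).
    \end{equation*}
    Let $\delta_s=v(t_s-t_{s+1})$, so that $\delta_{j-1}=-\frac12$. Whenever $\delta_s<0$, we obtain $v(g_{s-1}-g_s)=(1+\delta_s)/2$. For $s\ge2$ the left side equals $\delta_{s-1}+\frac12$, whence $\delta_{s-1}=\delta_s/2$. We conclude that
    \begin{equation*}
        v(t_1-t_2)=-2^{1-j},\qquad v(g_0-g_1)=\tfrac12-2^{-j}.
    \end{equation*}
    These two elements lie in $\QQ_2(y_0)$ and $\QQ_2(\sqrt{y_0})$ respectively.
\end{proof}

We now combine these estimates with Lemma~\ref{lem:Expansion}. If $y\ne0$ lies in no $D_j$, then by \eqref{eqn:Monomial} the monomial $\prod w_s^{c_s}$ has strictly smaller valuation than every other term of $S_\lambda$, and so $\tau_\lambda(x)\ne0$. If $y\in D_j$, then by \eqref{eqn:MonomialJ} every monomial with $b_s>0$ for some $s\ne j$ lies in $\Omega_j\fm$. The only nonzero residue of $\ZZ_{(2)}$ is $1$, so on $D_j$ we have
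\begin{equation}
    \label{eqn:Reduction}
    \frac{\tau_\lambda}{\Omega_j}\equiv Q_j(t_j)\equiv Q_j\bigl(t_j(y_0)+u^{2^{j-1}}\bigr)\pmod\fm,
    \qquad y=y_0+2u.
\end{equation}
The left side is a rational function of $u$ without poles on $\cO$. By the Weierstrass preparation theorem, its zeros in each residue class are counted by the reduction of the right side. The disc $D_j$ is not empty: the partition $(2^j)$ has $c_s=0$ for $s\ne j$, so the squares of the zeros of $\He_{2^j}$ can lie nowhere else. This establishes the following.

\begin{theorem}
    \label{thm:Location}
    The square of every nonzero zero of $\tau_\lambda$ lies in exactly one $D_j$. Counting each such square with the multiplicity of the zero, $D_j$ contains $2^{j-1}c_j$ of them. For $\alpha\in\FF$, the number of these with $\bar t_j=\alpha$ is $2^{j-1}\ord_\alpha\bar Q_j$.
\end{theorem}

We call $j$ the \emph{level} of the zero.

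\section{Differential constraints in characteristic two}
\label{sect:Constraints}

The Wronskians attached to $4$-cores give rational solutions of the fifth Painlev\'e equation \cite{CGGM}. Here we show that the zeros of $U_\nu$ are simple even modulo $2$. As in the work of Kac and Schwarz \cite{KS}, we use differential operators that preserve a point of an infinite Grassmannian.

Let $\nu$ be a nonempty $4$-core, given by a set $M$ with $N$ elements. Being a $4$-core means that $n-4\in M$ whenever $n\in M$ and $n\ge4$. Fix $t\in\cO$, and put $\beta=1+2t$, $\theta=z\,d/dz$ and
\begin{equation*}
    H(z)=A(z)A(tz^2)=\sum_kh_kz^k\in\cO[[z]].
\end{equation*}
Then $\theta H=(g+\gamma)H$, where
\begin{equation*}
    g=z+\beta z^2,\qquad\gamma=\sum_{k\ge2}\bigl(1+2t^{2^{k-1}}\bigr)z^{2^k}\in\cO[[z^4]].
\end{equation*}
Let $\cN\subset\cO[[z]]$ consist of the series whose coefficient of $z^n$ lies in $\fm$ for all $n\in M$. It is stable under $\theta$, under $\binom\theta2$, and under multiplication by $\cO[[z^4]]$. We set
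\begin{equation*}
    W=\{\bar P: P\in\cO[z],\ PH\in\cN\}\subset\FF[z].
\end{equation*}
Since $H$ is invertible, $W$ has codimension $N$.

Consider the following two operators on $\cO[z]$:
\begin{align*}
    \cD_1&=\theta+z+\beta z^2,\\
    \cD_2&=\tfrac12\bigl(\cD_1^2-\cD_1-\beta^2z^4\bigr)=\binom\theta2+g\,\theta+(1+t)z^2+\beta z^3.
\end{align*}
They satisfy
\begin{align*}
    (\cD_1P)H&=(\theta-\gamma)(PH),\\
    (\cD_2P)H&=\left(\binom\theta2-\gamma\,\theta+\frac{\gamma^2+\gamma-z\gamma'-\beta^2z^4}2\right)(PH).
\end{align*}
Modulo $2\cO$ we have $\gamma^2+\gamma\equiv z^4$, $z\gamma'\equiv0$ and $\beta^2\equiv1$, so the last fraction belongs to $\cO[[z^4]]$. Thus both operators preserve $W$. Because $\bar\beta=1$, they raise the degree of a nonzero element of $\FF[z]$ by exactly $2$ and $3$ respectively. If $W$ contains a polynomial of degree $d$, it therefore contains polynomials of all degrees $d+2,d+3,d+4,\ldots$.

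Now suppose that $U_\nu(t)\in\fm$. The space $W$ is the kernel of the matrix $(\bar h_{n-k})$, with $n\in M$ and $k\ge0$, and the minor of this matrix on the columns $0,\ldots,N-1$ is $\overline{U_\nu(t)}=0$. So $W$ contains a polynomial of some degree $d\le N-1$. Exactly $N$ degrees are missing from $W$, and they lie in $\{0,\ldots,d-1,d+1\}$. Hence $d=N-1$, and the missing degrees are $0,\ldots,N-2,N$. The minor on these columns is then nonzero, that is,
\begin{equation*}
    s_{\nu/(1)}[H]\notin\fm.
\end{equation*}

By the Murnaghan--Nakayama rule, $s_\nu$ does not involve $p_4,p_8,\ldots$. The other nonzero power sums of $H$ are $p_1=1$ and $p_2=\beta$. Since $\partial s_\nu/\partial p_1=s_{\nu/(1)}$, Euler's identity for $s_\nu$ reads
\begin{equation*}
    s_{\nu/(1)}[H]+\beta\,U_\nu'(t)=|\nu|\,U_\nu(t).
\end{equation*}
It follows that $U_\nu'(t)\notin\fm$, and we obtain

\begin{theorem}
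    \label{thm:Squarefree}
    For every $4$-core $\nu$, the polynomial $\bar U_\nu\in\FF_2[t]$ is squarefree.
\end{theorem}

\begin{remark}
    The first examples are $U_{(2)}=1+t$, $U_{(1,1)}=-t$ and $U_{(2,2)}=t^2+t+\frac13$.
\end{remark}

\section{Bounds on multiplicities}
\label{sect:Multiplicities}

Let $r_j=r_j(\lambda)$ be the number of members of the $2^{j-1}$-quotient of $\lambda$ whose $4$-core is not a staircase. By Lemma~\ref{lem:Expansion}(2) this is the number of nonconstant factors $U_\nu$ of $Q_j$, and so
\begin{equation}
    \label{eqn:rBound}
    r_j\le\min(2^{j-1},c_j).
\end{equation}

Let $\xi$ be a zero of $\tau_\lambda$ of level $j$. Put $y_0=\xi^2$, let $\alpha\in\FF$ be the residue of $t_j(y_0)$, and let $f$ be the minimal polynomial of $y_0$ over $\Qnr$. Automorphisms over $\Qnr$ preserve $v$ and act trivially on $\FF$. So every root of $f$ lies in $D_j$, has $\bar t_j=\alpha$, and is the square of a zero with the same multiplicity as $\xi$. Theorems~\ref{thm:Location} and~\ref{thm:Squarefree} give
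\begin{equation}
    \label{eqn:Count}
    \deg f\cdot\ord_\xi\tau_\lambda\ \le\ 2^{j-1}\ord_\alpha\bar Q_j\ \le\ 2^{j-1}r_j.
\end{equation}
By Lemma~\ref{lem:Disc}(2) we have $\deg f\ge2^{j-1}$, and therefore $\ord_\xi\tau_\lambda\le r_j$.

Suppose now that $r_j\le3$ and that $\xi$ is a multiple zero. By Lemma~\ref{lem:Darboux} its multiplicity is $3$, so equality holds throughout \eqref{eqn:Count}. Thus $\deg f=2^{j-1}$, and the roots of $f$ are the only squares of zeros in $D_j$ with $\bar t_j=\alpha$.

Since $\xi$ is a unit, the term $\eta=-\xi$ of \eqref{eqn:Locus} has valuation $-5$. Some other term must have valuation at most $-5$, so there is a zero $\eta\ne\pm\xi$ with $v(\eta-\xi)\ge1$. Then also $v(\eta+\xi)\ge1$, and
\begin{equation*}
    \eta^2=y_0+2u_0,\qquad u_0\ne0,\quad v(u_0)\ge1.
\end{equation*}
By Lemma~\ref{lem:Disc}(1), $\eta^2$ lies in $D_j$ and has $\bar t_j=\alpha$. Hence it is a root of $f$.

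We rule this out by the argument behind the $p$-adic Rolle theorem \cite{Robert}. Write $f(y_0+2u)=\sum_{k\ge1}f_ku^k$, where $f_1\ne0$. The derivative $f'$ has coefficients in $\Qnr$ and degree less than $2^{j-1}$, so by Lemma~\ref{lem:Disc}(2) it has no root in $D_j=y_0+2\cO$. This means that $v(kf_k)>v(f_1)$ for all $k\ge2$. As $v(k)\le k-1$, we get
\begin{equation*}
    v\bigl(f_ku_0^{k-1}\bigr)\ge v(kf_k)>v(f_1)\qquad(k\ge2),
\end{equation*}
and so $f(\eta^2)\ne0$. This contradiction completes the proof of our main result.

\begin{theorem}
    \label{thm:Main}
    A zero of $\tau_\lambda$ of level $j$ has multiplicity at most $r_j(\lambda)$. If $r_j(\lambda)\le3$, it is simple.
\end{theorem}

\begin{corollary}
    \label{cor:General}
    Let $\lambda$ be any partition and let $\xi\ne0$ be a zero of $\tau_\lambda$.
    \begin{enumerate}
        \item We have $\ord_\xi\tau_\lambda\le\sqrt{|\lambda|/2}$.
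        \item If the diagram of $\lambda$ is covered by its first $k$ rows and first $l$ columns, then $r_j\le k+l$ for all $j$. In particular $\ord_\xi\tau_\lambda\le\ell(\lambda)$.
        \item If $\xi$ is a multiple zero, then every prime of $\QQ(\xi)$ above $2$ has ramification index divisible by $8$. In particular $8$ divides $[\QQ(\xi):\QQ]$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    (1) By \eqref{eqn:rBound}, $2r_j^2\le2^jc_j\le|\lambda|$.

    (2) Represent $\lambda$ by a set $M$ with $N$ large. The set $M$ has at most $k$ elements greater than or equal to $N+l-k$, and it omits at most $l$ smaller non-negative integers. So it differs from an initial segment in at most $k+l$ places. A residue class containing none of these places contributes an empty partition to the quotient.

    (3) By \eqref{eqn:rBound} and Theorem~\ref{thm:Main}, a multiple zero has level at least $3$. This holds for every embedding of $\QQ(\xi)$ in $\CC_2$, and Lemma~\ref{lem:Disc}(2) applies to each of them.
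\end{proof}

\begin{corollary}
    \label{cor:Cases}
    Conjecture~\ref{conj:Veselov} holds for $\lambda$ in each of the following cases.
    \begin{enumerate}
        \item The diagram of $\lambda$ is covered by $k$ rows and $l$ columns with $k+l\le3$. This includes every Wronskian of three Hermite polynomials.
        \item The partition $\lambda$ is an $8$-core.
        \item The character degree $\chi^\lambda(1)$ is not divisible by $8$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    It suffices to check that $r_j\le3$ for all $j$. Case (1) follows from Corollary~\ref{cor:General}(2). In case (2) we have $c_j=0$ for $j\ge3$, and \eqref{eqn:rBound} applies. For (3), let $\sigma$ be the sum of the binary digits of $|\lambda|$. Macdonald \cite{Mac71} showed that $v(\chi^\lambda(1))=\sum_sc_s-\sigma$. If some $c_j\ge4$, then replacing four copies of $2^j$ by one $2^{j+2}$ in $|\lambda|=\sum2^sc_s$ shows that $\sigma\le\sum c_s-3$, so $8$ divides $\chi^\lambda(1)$.
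\end{proof}

\begin{remark}
    The argument does not decide the case $r_j\ge4$. For example, the partition of $32$ with empty $4$-core and $4$-quotient $((2),(2),(2),(2))$ has $\bar Q_3=(1+t)^4$, so the congruence \eqref{eqn:Reduction} does not separate its zeros.
\end{remark}

\section{Typical Wronskians}
\label{sect:Typical}

By Lemma~\ref{lem:Darboux}, a bound on multiplicities limits the number of ways in which a zero can become more degenerate when an index is added. We use this in two settings.

First let $1\le N\le X/2$, and choose distinct indices from $\{0,\ldots,X-1\}$ uniformly at random, one at a time. Let $M_k$ be the set of the first $k$ indices. If the Wronskian of $M_N$ has a multiple nonzero zero, there is a first $k$ for which the Wronskian of $M_k$ has such a zero $\xi$. By Lemma~\ref{lem:Darboux}, $\xi$ is a simple zero for $M_{k-1}$, and the $k$-th index lies in $Z(M_{k-1},\xi)$.

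For a finite set $E\subset Z(M_{k-1},\xi)$, Corollary~\ref{cor:General}(2) applied to $M_{k-1}\cup E$ gives
\begin{equation*}
    \tfrac12(|E|+1)(|E|+2)\le N+|E|.
\end{equation*}
Hence $|Z(M_{k-1},\xi)|\le\sqrt{2N}$. By Lemma~\ref{lem:Darboux} and \eqref{eqn:Symmetry}, this set depends only on the orbit of $\xi^2$ under the Galois group of $\QQ$.

By Theorem~\ref{thm:Location} and Lemma~\ref{lem:Disc}(2), there are at most $\sum_{j\ge1}c_j$ such orbits, where the $c_j$ refer to $M_{k-1}$. A residue class modulo $2^j$ containing $l$ elements of $M_{k-1}$ contributes a staircase with at most $l$ rows to $c_j$, so $c_j\le N^2$. Also $c_j=0$ when $2^j\ge X$. At each of the $N$ steps there are therefore at most $\sqrt{2N}\,N^2\log_2X$ choices that create a first multiple zero, out of at least $X/2$. This proves the following.

\begin{theorem}
    \label{thm:FixedLength}
    Let $1\le N\le X/2$. Among the Wronskians of $N$ distinct Hermite polynomials with indices less than $X$, the proportion having a multiple nonzero zero is at most
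    \begin{equation*}
        \frac{3N^{7/2}\log_2X}{X}.
    \end{equation*}
\end{theorem}

We turn to partitions of unrestricted length. Let $\cP_n$ be the set of partitions of size at most $n$. Let $B(\lambda)$ be the number of nonzero zeros of $\tau_\lambda$ that are not simple, counted with multiplicity.

The Maya diagram of $\lambda$ is the set $\{\lambda_k-k+\frac12:k\ge1\}\subset\ZZ+\frac12$. For $a\in\ZZ+\frac12$, let $\lambda^a$ be the partition obtained by adding $a$ to the diagram if it is absent, removing it if it is present, and translating the result. Then $|\lambda^a|=|\lambda|\pm a-\frac12$, and the move is undone by a move at $a'=a\mp1$. Adding $a$ amounts to adding an index to $M$, for $N$ large. Removing $a$ amounts to adding $-a$ to the diagram of $\lambda'$. So by Lemma~\ref{lem:Darboux} and \eqref{eqn:Symmetry}, if $m(\lambda,\xi)\ge1$ then
\begin{equation*}
    m(\lambda^a,\xi)=m(\lambda,\xi)\pm1.
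\end{equation*}
We say that the move raises or lowers $m$ accordingly.

Put $L=\lfloor\sqrt n\rfloor$. Let $\lambda\in\cP_{n+L}$, and let $\xi\ne0$ be a zero of $\tau_\lambda$. Let $E$ be the set of additions with $|a|<L+1$ that raise $m$. Performing all of them gives a partition of size at most $n+L+2(L+1)^2\le10n$, with $m\ge|E|$ at $\xi$. Corollary~\ref{cor:General}(1) then gives $|E|\le(20n)^{1/4}$. The same bound holds for removals, by conjugation. In total, at most $e=2(20n)^{1/4}$ moves with $|a|<L+1$ raise $m$.

Consider the triples $(\lambda,\xi,a)$ in which $\lambda\in\cP_n$, $\xi$ is a multiple nonzero zero of $\tau_\lambda$, and $a$ is a lowering move with $|a|<L$. Give each triple the weight $\ord_\xi\tau_\lambda$. The total weight is at least $(2L-e)\sum_{\lambda\in\cP_n}B(\lambda)$.

On the other hand, the triple is determined by $(\lambda^a,\xi,a')$. Here $\lambda^a\in\cP_{n+L}$, the point $\xi$ is still a zero of $\tau_{\lambda^a}$, and $a'$ is a raising move with $|a'|<L+1$. Moreover $\ord_\xi\tau_\lambda\le3\ord_\xi\tau_{\lambda^a}$, because $(m+1)/(m-1)\le3$ for $m\ge2$. Therefore
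\begin{equation*}
    (2L-e)\sum_{\lambda\in\cP_n}B(\lambda)\ \le\ 3e\,(n+L)\,|\cP_{n+L}|.
\end{equation*}
The Hardy--Ramanujan formula $p(n)\sim\exp(\pi\sqrt{2n/3})/(4\sqrt3\,n)$ shows that $|\cP_{n+L}|=O(|\cP_n|)$. We have arrived at

\begin{theorem}
    \label{thm:Average}
    As $n\to\infty$,
    \begin{equation*}
        \frac1{|\cP_n|}\sum_{\lambda\in\cP_n}B(\lambda)=O(n^{3/4}).
    \end{equation*}
\end{theorem}

Almost all partitions in $\cP_n$ have size $(1-o(1))n$. So for almost all Wronskian Hermite polynomials, the zeros at which Conjecture~\ref{conj:Veselov} fails, if there are any, form a vanishing proportion of all the zeros.

\end{document}
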